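\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[]{Quasi-periodic Schr\"odinger operators with two-dimensional spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

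\begin{abstract}
We show that the spectrum of a quasi-periodic Schr\"odinger operator with symmetric hopping and an arbitrarily small complex potential can contain a disc, even with only one frequency. Such potentials exist in $C^s(\T^d)$, $s<d$, for every Diophantine frequency, and in $C^\infty(\T)$ for a dense set of Liouville frequencies. The Lyapunov exponent vanishes on the whole disc, and a sequence of finite truncations has no eigenvalue there. Every self-adjoint quasi-periodic Schr\"odinger operator with Diophantine frequency is a norm limit of such operators. In the opposite direction, if the frequency is Diophantine and the potential is small in a sufficiently high $C^r$ norm, then the spectrum has empty interior.
\end{abstract}
\maketitle

\section{Introduction}

The spectrum of a non-self-adjoint quasi-periodic operator may fill an open subset of the plane. This is one of the clearest differences from the self-adjoint theory, and it is tied to the failure of finite truncations to approximate the spectrum. For operators with one frequency, the known examples of this phenomenon rely on an asymmetry of the hopping, as in the Hatano--Nelson model \cite{HN}. We ask whether it can occur for the Schr\"odinger operator itself,
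\begin{equation}\label{op}
(H_{V,\alpha,\theta}u)(n)=u(n+1)+u(n-1)+V(\theta+n\alpha)u(n),\qquad u\in\ell^2(\Z).
\end{equation}
Here $V:\T^d\to\C$ is continuous, $\theta\in\T^d=\R^d/\Z^d$, and $\alpha$ is always rationally independent.

The subject began with Sarnak's work \cite{Sarnak} on the potential $\lambda e^{2\pi i\theta}$, which was completed by Boca \cite{Boca}. Z.~Wang, You and Zhou then computed the spectrum for this potential and a general hopping. For nearest neighbours their result reads as follows.

\begin{theorem}[\cite{WYZ}]\label{known}
Let $g\ge0$ and let $\alpha\in\T$ be irrational. The spectrum of
$$u\mapsto e^{g}u(n+1)+e^{-g}u(n-1)+\lambda e^{2\pi i(\theta+n\alpha)}u(n)$$
is a (possibly degenerate) ellipse if $|\lambda|\ne e^g$. If $|\lambda|=e^g$, it is the convex hull of $\{e^{-g}e^{2\pi ix}+e^{g}e^{-2\pi ix}:x\in\T\}$.
\end{theorem}

\begin{remark}
The two-dimensional spectrum in Theorem \ref{known} collapses to $[-2,2]$ when $g=0$. As far as we know, every one-frequency operator \eqref{op} whose spectrum has been determined has spectrum with empty interior; see \cite{Sarnak,Boca,XYZ,WWYZ}. Outside the class \eqref{op}, Chandler-Wilde, Chonchaiya and Lindner \cite{CCL} found a tridiagonal matrix with a self-similar sequence of hopping signs whose spectrum contains the unit disc; see also \cite{CD}.
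\end{remark}

\subsection{Main results}

For $z\in\C$ let
$$A^V(z,\theta)=\begin{pmatrix}z-V(\theta)&-1\\1&0\end{pmatrix},\qquad
A^V_n(z,\theta)=A^V(z,\theta+(n-1)\alpha)\cdots A^V(z,\theta),$$
and let $L(z)=\inf_n\frac1n\int_{\T^d}\log\|A^V_n(z,\theta)\|\,\mathrm d\theta$ be the Lyapunov exponent.

\begin{definition}
An open disc $D\subset\C$ is \emph{flat} for $(\alpha,V)$ if there are $n_j\to\infty$ such that $A^V_{n_j}(z,\theta)\to I$ uniformly in $(z,\theta)\in D\times\T^d$.
\end{definition}

We shall see that a flat disc lies in the spectrum. Our main theorem says that flat discs exist for every Diophantine frequency, at arbitrarily weak coupling.

\begin{theorem}\label{main}
Let $\alpha\in\T^d$ be Diophantine, $0<s<d$ and $\epsilon>0$. Let $z_0=2\cos2\pi\langle k_0,\alpha\rangle$ with $k_0\in\Z^d\setminus\{0\}$. There is $V\in C^s(\T^d,\C)$ with $\|V\|_{C^s}<\epsilon$ such that $(\alpha,V)$ has a flat disc centred at $z_0$.
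\end{theorem}

For suitable Liouville frequencies the potential can be smooth. Let $q_n$ be the continued fraction denominators of $\alpha\in\T$.

\begin{theorem}\label{smooth}
There is a sequence $\mu_n\to\infty$ with the following property. Suppose that $\alpha\in\T$ satisfies
\begin{equation}\label{liou}
\frac{\log q_{n+1}}{\log q_n}\to\infty,\qquad \frac{\log q_{n+1}}{\log q_n}\le\mu_n\quad\text{for all large }n.
\end{equation}
Then every neighbourhood of $0$ in $C^\infty(\T,\C)$ contains a potential $V$ such that $(\alpha,V)$ has a flat disc.
\end{theorem}

Condition \eqref{liou} concerns only the tail of the continued fraction, and it defines a dense uncountable set of frequencies.

\subsubsection{Two-dimensional spectrum}

\begin{corollary}\label{cor}
Let $D$ be flat for $(\alpha,V)$, as in Theorem \ref{main} or Theorem \ref{smooth}. Then for every $\theta$:
\begin{enumerate}
\item $D\subset\sigma(H_{V,\alpha,\theta})$, and $D$ contains no eigenvalue of $H_{V,\alpha,\theta}$;
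\item $L(z)=0$ for all $z\in D$;
\item for all large $j$, the restriction of $H_{V,\alpha,\theta}$ to $[0,n_j-1]$ has no eigenvalue in $D$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item If $d=1$ and $s>1/2$, the range of $V$ has zero area. So the disc is not inherited from the range of the potential.
\item The Riesz measure of $L$ plays the role of the density of states in the Thouless formula (see \cite{WWYZ}). By item (2) of the corollary it vanishes on $D$, so its support is strictly smaller than the spectrum.
\item It was observed in \cite{WYZ} that finite truncations can miss a two-dimensional spectrum when the hopping is asymmetric. Item (3) of the corollary shows that this also happens for \eqref{op}.
\end{enumerate}
\end{remark}

\subsubsection{Perturbations of self-adjoint operators}

The phenomenon is not special to the free Laplacian. It occurs near every self-adjoint operator with Diophantine frequency, and at every energy of its spectrum, including those with positive Lyapunov exponent.

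\begin{theorem}\label{dense}
Let $\alpha\in\T^d$ be Diophantine, $V_0\in C(\T^d,\R)$, $z_0\in\sigma(H_{V_0,\alpha,\theta})$, $0<s<d$ and $\epsilon>0$. There is $V\in C^s(\T^d,\C)$ with $\|V-V_0\|_{C^0}<\epsilon$ such that $(\alpha,V)$ has a flat disc centred at $z_0$.
\end{theorem}

\subsubsection{The role of regularity}

Some restriction on $s$ is necessary in Theorem \ref{main}, and Theorem \ref{smooth} is false for Diophantine frequencies.

\begin{theorem}\label{rigid}
Let $\alpha\in\T^d$ be Diophantine. There are $r\in\mathbb N$ and $\epsilon_0>0$ such that, if $V\in C^r(\T^d,\C)$ and $\|V\|_{C^r}\le\epsilon_0$, then $\sigma(H_{V,\alpha,\theta})$ has empty interior for every $\theta$.
\end{theorem}

\begin{remark}
We do not determine the exact threshold between Theorems \ref{main} and \ref{rigid}. Nor do we decide whether an \emph{analytic} one-frequency potential, large or with Liouville frequency, can have spectrum with non-empty interior.
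\end{remark}

\subsection{Methods of the proof}

A flat disc imposes a condition at each energy of an open set, while the potential is not allowed to depend on the energy. We therefore make the energy dependence cancel itself, as in a spin echo.

Suppose that the cocycle is already conjugate to the identity on $D$, up to a small error. Changing the potential at two adjacent sites inserts a lower and an upper triangular shear, and neither depends on $z$. Since the potential is complex, slowly modulated changes of this kind produce two transfer matrices $a,b$ close to the quaternion units $\qi,\qj$. The errors $a-\qi$ and $b-\qj$ depend on $z$ in a way that we do not control. However, there is a fixed word in $a,b$ that equals the identity to any prescribed order, whatever these errors are (Lemma \ref{echo}). To use it we need all occurrences of a letter to carry the \emph{same} error. We obtain this by averaging the phase $\theta$ to high order, with a procedure that is local in the slow time. The result is a much better conjugacy on the same disc (Proposition \ref{step}), and we iterate in the spirit of Anosov and Katok \cite{AK}.

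Self-correcting words come from quantum control. The cycle in Lemma \ref{echo} is the Eulerian decoupling sequence of Viola and Knill \cite{VK}. Cancellation to arbitrary order appears in \cite{KLV}, and group averaging is used to produce accurate inverses in \cite{SCHL,BO,BG}. Lemma \ref{echo} is a variant of these constructions. What is new here is its realization by a quasi-periodic potential.

Theorem \ref{rigid} uses Eliasson's KAM scheme \cite{Eli}, with the elimination lemma of \cite{HY,CCYZ}, and treats the energy as a holomorphic parameter. The additional observation is that each resonance at most doubles the valence of the trace as a function of the energy. The KAM errors decrease much faster than a function of such low valence can become constant on a disc.

\section{Preliminaries}

\subsection{Diophantine approximation}

Write $\|x\|_\T=\operatorname{dist}(x,\Z)$, and $|l|=\max_i|l_i|$ for $l\in\Z^d$. We call $\alpha$ \emph{Diophantine} if there is an integer $\tau\ge1$ such that
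\begin{equation}\label{dc}
\|\langle l,\alpha\rangle\|_\T\ge Q^{-\tau}\qquad\text{whenever }Q\ge2,\ 0<|l|\le Q.
\end{equation}
This is equivalent to the usual definition, and it holds for almost every $\alpha$. By Dirichlet's theorem, for each integer $Q\ge1$ there are $k\in\Z^d$ and $n\in\mathbb N$ with
\begin{equation}\label{dir}
0<|k|\le Q,\quad\|\langle k,\alpha\rangle\|_\T\le Q^{-d};\qquad 1\le n\le Q^d,\quad\max_i\|n\alpha_i\|_\T\le Q^{-1}.
\end{equation}
For $d=1$ we recall that $q_n\ge2^{(n-1)/2}$ and
\begin{equation}\label{cf}
\frac1{2q_{n+1}}<\|q_n\alpha\|_\T<\frac1{q_{n+1}},\qquad \|l\alpha\|_\T\ge\|q_{n-1}\alpha\|_\T\quad(0<|l|<q_n).
\end{equation}

\subsection{Matrices and trigonometric polynomials}

We use the operator norm on $2\times2$ matrices, and $E_{ij}$ are the matrix units. The adjugate $M\mapsto M^\sharp$ is linear, preserves the norm, and satisfies $M^\sharp M=MM^\sharp=(\det M)I$. We have
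\begin{equation}\label{shear}
A^{V+v}=A^V-vE_{11},\qquad -(A^V)^\sharp E_{11}=E_{21},\qquad E_{11}=E_{12}A^V.
\end{equation}

Put $e(x)=e^{2\pi ix}$. For $f(\theta)=\sum_l\hat f(l)e(\langle l,\theta\rangle)$ we write
$$|f|=\sum_l\|\hat f(l)\|,\qquad\langle f\rangle=\hat f(0),\qquad f^+(\theta)=f(\theta+\alpha),$$
and $\deg f$ is the largest $|l|$ with $\hat f(l)\ne0$. The norm $|\cdot|$ is submultiplicative, and $\|f\|_{C^s}\le C_sQ^s|f|$ if $\deg f\le Q$, $Q\ge1$. In Sections \ref{sec-step} and \ref{sec-main}, matrices depend on $z$ in a fixed disc $D$. We suppress $z$, and matrix norms include the supremum over $D$. Potentials never depend on $z$.

\subsection{Some facts on real cocycles}

The following results are used only for Theorem \ref{dense}. If $V$ is real and $z_0\in\sigma(H_{V,\alpha,\theta})$, then the cocycle $A^V(z_0,\cdot)$ is not uniformly hyperbolic \cite{Johnson}. We also need the following special cases of \cite[Theorems 1 and 5]{ABD}.

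\begin{theorem}[Avila--Bochi--Damanik]\label{abd}
Consider cocycles over the translation by $\alpha$.
\begin{enumerate}
\item If $A\in C(\T^d,\SL(2,\R))$ is not uniformly hyperbolic, then it is a uniform limit of cocycles $B^+RB^{-1}$, with $B\in C(\T^d,\SL(2,\R))$ and $R\in C(\T^d,\mathrm{SO}(2))$.
\item Consider a property of $C^\infty$ cocycles in $\SL(2,\R)$ that is invariant under $C^\infty$ conjugacy. If a continuous real Schr\"odinger cocycle is a uniform limit of cocycles with this property, then it is a uniform limit of real Schr\"odinger cocycles with this property.
\end{enumerate}
\end{theorem}

\section{The iteration step}\label{sec-step}

\begin{definition}
Let $P\in\mathbb N$ and $0<\varepsilon\le1/2$. A \emph{$(P,\varepsilon)$-pair} on a disc $D$ consists of a scalar trigonometric polynomial $V$ and a matrix trigonometric polynomial $B$, both of degree at most $P$, such that
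$$|A^V|\le P,\qquad|B|\le P,\qquad|\det B-1|\le\varepsilon,\qquad|A^VB-B^+|\le\varepsilon.$$
\end{definition}

A pair remains a pair when $P$ or $\varepsilon$ is increased. Set $c=5d+10$. All our existence theorems follow from the next proposition.

\begin{proposition}\label{step}
For every $m\in\mathbb N$ there is $P_0=P_0(d,m)$ such that the following holds. Let $(V,B)$ be a $(P,\varepsilon)$-pair on $D$ with $P\ge P_0$. Let $k\in\Z^d\setminus\{0\}$, and put
$$\omega=\|\langle k,\alpha\rangle\|_\T,\qquad\eta=\min_{0<|l|\le P^2}\|\langle l,\alpha\rangle\|_\T.$$
Suppose that
\begin{equation}\label{window}
P^4\varepsilon\le\omega\le\eta P^{-c}.
\end{equation}
Then there is a $(P^3|k|,P^{-m})$-pair $(V',B')$ on the same disc $D$ with $|V'-V|\le P^{d+1}\omega$.
\end{proposition}

\subsection{A self-correcting word}

Let
$$\qi=E_{21}-E_{12},\qquad\qj=i(E_{21}+E_{12}),\qquad\qk=\qi\qj.$$
These matrices satisfy the quaternion relations, so for every matrix $\Xi$
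\begin{equation}\label{twirl}
\sum_{q\in\{I,\qi,\qj,\qk\}}q\,\Xi\,q^{-1}=2(\tr\Xi)I.
\end{equation}
By a \emph{word} we mean a non-empty product of the letters $a$ and $b$, without inverses.

\begin{lemma}\label{echo}
For every $m\ge1$ there are a word $w_m$ and a constant $C_m$ such that, if $a,b\in\SL(2,\C)$ and $\|a-\qi\|,\|b-\qj\|\le\delta\le1$, then $\|w_m(a,b)-I\|\le C_m\delta^m$.
\end{lemma}

\begin{proof}
We construct by induction words $\bar a,\bar b$ such that
$$a\bar a=I+\Xi_a,\qquad b\bar b=I+\Xi_b,\qquad \Xi_a,\Xi_b=O(\delta^m),$$
and then take $w_m=a\bar a$. For $m=1$ take $\bar a=a^3$ and $\bar b=b^3$.

Suppose that $\bar a,\bar b$ are given for $m$. Since $\det(I+\Xi_a)=1$, we have $\tr\Xi_a=-\det\Xi_a=O(\delta^{2m})$, and likewise for $b$. Let $x_1\cdots x_8=ababbaba$ and $p_n=x_1\cdots x_n$, with $p_0=I$. Cancelling from the middle outwards, we get
$$u:=x_1\cdots x_8\,\bar x_8\cdots\bar x_1=(I+p_7\Xi_{x_8}p_7^{-1})\cdots(I+p_0\Xi_{x_1}p_0^{-1}).$$
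Up to sign and an error $O(\delta)$, the matrices $p_0,\dots,p_7$ are
$$I,\ \qi,\ \qk,\ \qj,\ I,\ \qj,\ \qk,\ \qi.$$
The letter $a$ occupies the positions $n=1,3,6,8$, where $p_{n-1}$ is $I,\qk,\qj,\qi$. The letter $b$ occupies $n=2,4,5,7$, where $p_{n-1}$ is $\qi,\qj,I,\qk$. Hence \eqref{twirl} gives
$$u=I+2(\tr\Xi_a+\tr\Xi_b)I+O(\delta^{m+1})=I+O(\delta^{m+1}).$$
Write the word $u$ as $abu'$. Then $bu'$ and $u'a$ serve as the new $\bar a$ and $\bar b$, because $a(bu')=u$ and $b(u'a)=a^{-1}ua$.
\end{proof}

\subsection{Proof of Proposition \ref{step}}

It suffices to obtain the error $O(P^{6-m})$ for each $m\ge7$, since we may then replace $m$ by $m+7$. Write $w_m=x_N\cdots x_1$, where $x_n\in\{a,b\}$ and $N$ depends only on $m$. Changing the sign of $k$ if necessary, assume that $\langle k,\alpha\rangle\equiv\omega\pmod1$, and put $h=N\omega$.

We work with functions of $\theta\in\T^d$ and of an independent slow time $t\in\R/N\Z$, and set $f^+(\theta,t)=f(\theta+\alpha,t+h)$. At the end we shall substitute $t=N\langle k,\theta\rangle$, which is compatible with this shift. Fourier coefficients, means and degrees refer to $\theta$. Let
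$$\|f\|_r=\sum_l\max_{0\le\nu\le r}\sup_t\|\partial_t^\nu\hat f(l,t)\|.$$
In this proof $f=O(\rho)$ means that $\|f\|_r\le C(d,m,r)\rho$ for each $r$. Only a range of $r$ depending on $m$ is used, so we may assume that $P$ is large compared with all these constants.

\medskip\noindent\textbf{Step 1: Two controls that do not depend on the energy.}
Replace $B$ by $B(\cdot)B(0)^{-1}$. Since $\|B(0)^{-1}\|\le2P$, we now have
\begin{equation}\label{normal}
B(0)=I,\quad B=O(P^2),\quad\det B=1+O(\varepsilon),\quad A^VB-B^+=O(P\varepsilon).
\end{equation}
By \eqref{shear}, for every scalar function $v$,
\begin{equation}\label{conj}
(B^\sharp)^+A^{V+v}B=I+X+v\Pi,
\end{equation}
where
$$X=(\det B^+-1)I+(B^\sharp)^+(A^VB-B^+),\qquad\Pi=-(B^\sharp)^+E_{11}B.$$
Thus $X=O(P^3\varepsilon)$, $\deg X\le3P$, $\Pi=O(P^4)$ and $\deg\Pi\le2P$. From \eqref{normal} we get $B(\alpha)=A^V(0)+O(P\varepsilon)$ and $A^V(-\alpha)B(-\alpha)=I+O(P\varepsilon)$. The last two identities in \eqref{shear} then give
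$$\Pi(0)=E_{21}+O(P\varepsilon),\qquad\Pi(-\alpha)=-E_{12}+O(P\varepsilon).$$
Let $g(\theta)=\sum_{|l|\le2P}e(\langle l,\theta\rangle)$ be the Dirichlet kernel. Then $\langle g\Pi\rangle=\Pi(0)$ and $\langle g^+\Pi\rangle=\Pi(-\alpha)$. The scalar functions $g_a=g+g^+$ and $g_b=i(g-g^+)$ are $O(P^d)$, and
\begin{equation}\label{controls}
\langle g_a\Pi\rangle=\qi+O(P\varepsilon),\qquad\langle g_b\Pi\rangle=\qj+O(P\varepsilon).
\end{equation}

\medskip\noindent\textbf{Step 2: The perturbation.}
Fix $\phi\in C^\infty(\R)$ supported in $[\frac13,\frac23]$ with $\int\phi=\pi/2$. Define
$$v(\theta,t)=h\,\phi(t-n+1)\,g_{x_n}(\theta),\qquad t\in[n-1,n],\quad1\le n\le N.$$
This function does not depend on $z$, and $v=O(hP^d)$. Write the right side of \eqref{conj} as $I+hf$, and put $\Gamma=P^{d+4}$. By \eqref{window}, $X/h=O(P^{-1})$. Hence $f=O(\Gamma)$, $\deg f\le4P$, and by \eqref{controls}
\begin{equation}\label{mean}
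\langle f\rangle(t)=\phi(t-n+1)\,\mathbf x_n+O(P^{-1}),\qquad t\in[n-1,n].
\end{equation}
Here $\mathbf x_n=\qi$ if $x_n=a$, and $\mathbf x_n=\qj$ if $x_n=b$. Put $\kappa=h\Gamma/\eta$. By \eqref{window},
\begin{equation}\label{kappa}
h\le h\Gamma\le\kappa\le\kappa\Gamma=O(P^{-1}).
\end{equation}

\medskip\noindent\textbf{Step 3: Averaging the phase.}
We construct matrix functions $G_j(\theta,t)$ and $Y_j(t)$ for $0\le j\le m$, starting from $G_0=I$ and $Y_0=0$. Let $U_j(t',t)$ be the propagator of the equation $\dot\psi=Y_j(t)\psi$. Put
$$T_j(t)=U_j(t+h,t),\qquad R_j=(I+hf)G_j-G_j^+T_j.$$
Given $G_j$ and $Y_j$, let $\chi_j$ be the solution with zero mean of
\begin{equation}\label{cohom}
\chi_j(\theta+\alpha,t)-\chi_j(\theta,t)=R_j(\theta,t)-\langle R_j\rangle(t),
\end{equation}
and set $G_{j+1}=G_j+\chi_j$ and $Y_{j+1}=Y_j+h^{-1}\langle R_j\rangle$. We claim that
\begin{equation}\label{ind}
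\deg G_j\le4jP,\qquad G_j=I+O(\kappa),\qquad Y_j=O(1),\qquad R_j=O(\kappa^jh\Gamma).
\end{equation}

This holds for $j=0$, since $R_0=hf$. Suppose that it holds for some $j<m$. Then $\deg R_j\le4(j+1)P\le P^2$. So the divisors in \eqref{cohom} are at least $4\eta$, and $\chi_j=O(\kappa^{j+1})$. Also $Y_{j+1}-Y_j=O(\kappa^j\Gamma)$, which is $O(P^{-1})$ for $j\ge1$, while $Y_1=\langle f\rangle=O(1)$ by \eqref{mean}. This proves the first three assertions for $j+1$, and shows that $T_{j+1}=I+O(h)$. By Duhamel's formula,
\begin{align*}
T_{j+1}(t)-T_j(t)&=\int_0^hU_{j+1}(t+h,t+u)\,\frac{\langle R_j\rangle(t+u)}h\,U_j(t+u,t)\,\mathrm du\\
&=\langle R_j\rangle(t)+O(h\cdot\kappa^jh\Gamma).
\end{align*}
Using \eqref{cohom} we find
\begin{align*}
R_{j+1}={}&\big[\langle R_j\rangle-G_j^+(T_{j+1}-T_j)\big]+\big[\chi_j(\theta+\alpha,t)-\chi_j(\theta+\alpha,t+h)\big]\\
&+hf\chi_j-\chi_j^+(T_{j+1}-I).
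\end{align*}
The four terms are respectively
$$O\big((h+\kappa)\kappa^jh\Gamma\big),\qquad O(h\kappa^{j+1}),\qquad O(h\Gamma\kappa^{j+1}),\qquad O(h\kappa^{j+1}).$$
This proves \eqref{ind} for $j+1$.

Write $G=G_m$, $Y=Y_m$ and $T=T_m$. By \eqref{kappa} and \eqref{ind},
\begin{equation}\label{averaged}
(I+hf)G=G^+T+O(P^{-m}),\qquad G=I+O(P^{-1}),\qquad Y=\langle f\rangle+O(P^{-1}).
\end{equation}

The construction is local in $t$. More precisely, the values of $G_j$, $Y_j$ and $R_j$ at time $t$ are obtained from the function $u\mapsto f(\cdot,t+u)$, $0\le u\le jh$, by a rule that does not depend on $t$. This follows by induction: $G_{j+1}(\cdot,t)$ and $Y_{j+1}(t)$ use only data of step $j$ at time $t$, and $R_{j+1}(\cdot,t)$ uses only $f$, $G_{j+1}$ and $Y_{j+1}$ on $[t,t+h]$.

Now $mh\le1/3$, and $v$ vanishes for $t\in[n,n+\frac13]$. So the function $u\mapsto f(\cdot,n-1+u)$ on $[0,\frac43]$ depends on $n$ only through $x_n$. Consequently:
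\begin{equation}\label{local}
\text{if }x_n=x_{n'},\text{ then }Y(n-1+u)=Y(n'-1+u)\text{ for }0\le u\le1.
\end{equation}

\medskip\noindent\textbf{Step 4: Cancellation over one period.}
Let $y=\frac12\tr Y$, which is $O(P^{-1})$. Let $\Phi(t)\in\SL(2,\C)$ solve $\dot\Phi=(Y-yI)\Phi$ with $\Phi(0)=I$. By \eqref{local}, the propagator $\Phi(n)\Phi(n-1)^{-1}$ depends only on the letter $x_n$. Call its two values $a$ and $b$. By \eqref{mean} and \eqref{averaged},
$$a=e^{\pi\qi/2}+O(P^{-1})=\qi+O(P^{-1}),\qquad b=\qj+O(P^{-1}).$$
Lemma \ref{echo}, applied at each $z\in D$, gives
$$\Phi(N)=w_m(a,b)=I+O(P^{-m}).$$
Let $\Lambda=N^{-1}\log\Phi(N)$, which is traceless and $O(P^{-m})$. The function $\Psi(t)=\Phi(t)e^{-t\Lambda}$ is $N$-periodic, has determinant one, and is $O(1)$. Moreover,
$$T\Psi=\lambda\Psi^+e^{h\Lambda}=\lambda\Psi^++O(P^{-m}),\qquad\lambda(t)=\exp\int_t^{t+h}y=1+O(P^{-1}).$$
Set $\cB=BG\Psi=O(P^2)$. Multiply the first identity in \eqref{averaged} by $B^+$ on the left and by $\Psi$ on the right. In view of \eqref{conj}, this gives
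\begin{equation}\label{proj}
A^{V+v}\cB=\mu\,\cB^++O(P^{2-m}),\qquad\mu=\lambda/\det B^+=1+O(P^{-1}).
\end{equation}

\medskip\noindent\textbf{Step 5: Normalization and truncation.}
Let $J=\det\cB=\det B\det G=1+O(P^{-1})$. Taking determinants in \eqref{proj} gives $J=\mu^2J^++O(P^{4-m})$, and so $\mu(J^+/J)^{1/2}=1+O(P^{4-m})$. Therefore $\widehat\cB=J^{-1/2}\cB$ satisfies
$$\det\widehat\cB=1,\qquad A^{V+v}\widehat\cB=\widehat\cB^++O(P^{6-m}),\qquad\widehat\cB=O(P^2).$$

In $\widehat\cB$, replace $J^{-1/2}$ by its Taylor polynomial of order $m$ in $J-1$. The result has degree at most $CP$ in $\theta$. Then delete from it, and from $v$, all Fourier modes $e(pt/N)$ with $|p|>P$. Call the resulting trigonometric polynomials $\cB'$ and $v'$.

Let $|\cdot|$ now denote the sum of the norms of the Fourier coefficients in both variables. It is bounded by $C\|\cdot\|_2$. Using the bounds in $\|\cdot\|_{m+1}$ for the deleted modes, we get
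$$|\cB'-\widehat\cB|\le CP^{2-m},\qquad|v'-v|\le CP^{-m},\qquad|v'|\le ChP^d.$$
Since $|A^V|\le P$, it follows that
$$|A^{V+v'}\cB'-(\cB')^+|\le CP^{6-m},\qquad|\det\cB'-1|\le CP^{4-m},\qquad|\cB'|\le CP^2.$$
Finally, put
$$V'(\theta)=V(\theta)+v'(\theta,N\langle k,\theta\rangle),\qquad B'(\theta)=\cB'(\theta,N\langle k,\theta\rangle).$$
This substitution commutes with the shift and does not increase $|\cdot|$. The degrees of $V'$ and $B'$ are at most $CP+P|k|\le P^3|k|$. Also $|V'-V|\le CN\omega P^d\le P^{d+1}\omega$ and $|A^{V'}|\le P+1$. This completes the proof.\qed

\section{Proof of the existence results}\label{sec-main}

\subsection{Passing to the limit}

\begin{lemma}\label{limit}
Let $(V_j,B_j)$ be $(P_j,\varepsilon_j)$-pairs on $D$, with $P_j$ strictly increasing, $\varepsilon_j\le P_j^{-c}$ and $|V_{j+1}-V_j|\le P_j^{d+1-c}$. Then $V_j$ converges uniformly to a potential $V$, and $D$ is flat for $(\alpha,V)$.
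\end{lemma}

\begin{proof}
Write $P=P_j$ and $B=B_j$. We have $\|V-V_j\|_{C^0}\le CP^{d+2-c}=CP^{-4d-8}$ and $\|B(\theta)^{-1}\|\le2P$. Hence, uniformly in $z\in D$ and $\theta$,
$$B(\theta+\alpha)^{-1}A^V(\theta)B(\theta)=I+O(P^{-4d-6}).$$
By \eqref{dir}, choose $1\le n_j\le P^{4d}$ with $\max_i\|n_j\alpha_i\|_\T\le P^{-4}$. Then $n_j\to\infty$, and $B(\theta+n_j\alpha)=B(\theta)+O(P^{-2})$. Therefore
\[A^V_{n_j}(\theta)=B(\theta+n_j\alpha)\big(I+O(P^{-6})\big)B(\theta)^{-1}=I+O(P^{-1}).\qedhere\]
\end{proof}

By \eqref{window}, the two bounds in Lemma \ref{limit} hold whenever each pair is obtained from the preceding one by Proposition \ref{step}.

\begin{proposition}\label{iter}
Let $\alpha$ be Diophantine, $0<s<d$ and $\epsilon>0$. Suppose that $V_0\in C^\infty(\T^d,\C)$, $B_0\in C^\infty(\T^d,\SL(2,\C))$ and $z_0\in\C$ satisfy $A^{V_0}(z_0,\cdot)B_0=B_0^+$. Then there is $V\in C^s(\T^d,\C)$ with $\|V-V_0\|_{C^s}<\epsilon$ such that $(\alpha,V)$ has a flat disc centred at $z_0$.
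\end{proposition}

\begin{proof}
Choose an integer $K$ with $Kd\ge2\tau+c$ and $K(d-s)\ge3s+d+2$. Let $m=(K+3)(K\tau+4)$. For a large integer $P_1\ge P_0(d,m)$, put
$$P_{j+1}=P_j^{K+3},\qquad\varepsilon_j=P_j^{-K\tau-4},\qquad\text{so that}\quad\varepsilon_{j+1}=P_j^{-m}.$$
Let $V_1$ and $B_1$ be the Fourier truncations of $V_0$ and $B_0$ at degree $P_1$. The truncation errors, both in $|\cdot|$ and in $C^s$, decay faster than any power of $P_1$. So for large $P_1$, $(V_1,B_1)$ is a $(P_1,\varepsilon_1)$-pair on the disc $D$ with centre $z_0$ and radius $\varepsilon_1/(2P_1)$.

Suppose that $(V_j,B_j)$ is a $(P_j,\varepsilon_j)$-pair on $D$. By \eqref{dir} and \eqref{dc} there is $k$ with
$$0<|k|\le P_j^K,\qquad P_j^{-K\tau}\le\omega=\|\langle k,\alpha\rangle\|_\T\le P_j^{-Kd}.$$
Since $\eta\ge P_j^{-2\tau}$, condition \eqref{window} holds. Proposition \ref{step} gives a $(P_{j+1},\varepsilon_{j+1})$-pair on $D$, and
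$$\|V_{j+1}-V_j\|_{C^s}\le CP_{j+1}^sP_j^{d+1-Kd}\le CP_j^{-1}.$$
Thus $V_j$ converges in $C^s$, and the limit satisfies $\|V-V_0\|_{C^s}<\epsilon$ if $P_1$ is large. By Lemma \ref{limit}, $D$ is flat.
\end{proof}

\subsection{Proof of main results}

\subsubsection{Proof of Theorem \ref{main}}
Let $u_\pm(\theta)=e(\pm\langle k_0,\theta\rangle)$. The matrix
\begin{equation}\label{free}
\begin{pmatrix}u_+(\theta)&u_-(\theta)\\u_+(\theta-\alpha)&u_-(\theta-\alpha)\end{pmatrix}
\end{equation}
has the constant determinant $2i\sin2\pi\langle k_0,\alpha\rangle\ne0$. Dividing it by a square root of this number gives $B_0$ with $\det B_0=1$ and $A^0(z_0,\cdot)B_0=B_0^+$. Apply Proposition \ref{iter} with $V_0=0$.\qed

\subsubsection{Proof of Theorem \ref{smooth}}
Here $d=1$ and $c=15$. Choose a non-decreasing sequence of integers $\mu_n\to\infty$ that grows so slowly that, with $m_n=8\mu_{n+1}^2$,
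$$P_0(1,m_n)\le2^{(n-1)/8}\qquad\text{for all large }n.$$
Let $\alpha$ satisfy \eqref{liou}, and put $P_n=\lfloor q_n^{1/3}\rfloor$ and $\varepsilon_n=q_{n+1}^{-2}$. For all large $n$ we have
$$q_{n+1}\ge2q_n^6,\qquad P_n\ge q_n^{1/4}\ge P_0(1,m_n).$$
Fix a large $n_0$. Let $V_{n_0}=0$, and let $B_{n_0}$ be the normalized matrix \eqref{free} with $k_0=1$. They form a $(P_{n_0},\varepsilon_{n_0})$-pair on a sufficiently small disc $D$ centred at $2\cos2\pi\alpha$.

At stage $n\ge n_0$, take $k=q_n$ and $m=m_n$. Since $P_n^2<q_n$, \eqref{cf} gives $\eta>1/(2q_n)$. Hence
$$P_n^4\varepsilon_n\le\frac1{2q_{n+1}}<\omega<\frac1{q_{n+1}}\le\frac1{2q_n^6}\le\eta P_n^{-15},$$
and Proposition \ref{step} applies. Moreover,
$$P_n^3q_n\le q_n^2\le P_{n+1},\qquad P_n^{-m_n}\le q_n^{-2\mu_{n+1}^2}\le q_{n+2}^{-2}=\varepsilon_{n+1}.$$
So we obtain a $(P_{n+1},\varepsilon_{n+1})$-pair on $D$. The increment $V_{n+1}-V_n$ has degree at most $q_n^2$, and therefore
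$$\|V_{n+1}-V_n\|_{C^r}\le C_rq_n^{2r+1}/q_{n+1}.$$
By \eqref{liou} the right side is summable for every $r$. Thus $V_n$ converges in $C^\infty$, and the limit tends to $0$ in $C^\infty$ as $n_0\to\infty$. By Lemma \ref{limit}, $D$ is flat.\qed

\subsubsection{Proof of Corollary \ref{cor}}
Let $z\in D$, and write $H=H_{V,\alpha,\theta}$. Suppose that $u\in\ell^2(\Z)$ satisfies $((H-z)u)(n)=0$ for all $n\ne0$. Then
$$\binom{u(n_j+1)}{u(n_j)}=A^V_{n_j}(z,\theta+\alpha)\binom{u(1)}{u(0)},\qquad
\binom{u(0)}{u(-1)}=A^V_{n_j}(z,\theta-n_j\alpha)\binom{u(-n_j)}{u(-n_j-1)}.$$
Letting $j\to\infty$ gives $u(1)=u(0)=u(-1)=0$, and hence $u=0$. So $H-z$ is injective and $\delta_0$ is not in its range. This proves (1).

Item (2) follows from the definition of $L$. For (3), the characteristic polynomial of the restriction to $[0,n_j-1]$ is the upper left entry of $A^V_{n_j}(z,\theta)$, which tends to $1$ uniformly on $D$.\qed

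\subsubsection{Proof of Theorem \ref{dense}}
The cocycle $A=A^{V_0}(z_0,\cdot)$ is not uniformly hyperbolic. By Theorem \ref{abd}(1), it is a uniform limit of cocycles $B^+RB^{-1}$. Since $A$ is homotopic to a constant and $B^+$ is homotopic to $B$, the map $R$ is homotopic to a constant. So $R$ is the rotation by $2\pi\varphi$, with $\varphi\in C(\T^d,\R)$.

Trigonometric polynomials with zero mean are coboundaries, and the numbers $\langle k,\alpha\rangle$ are dense modulo $1$. Hence $\varphi$ is, modulo $1$, a uniform limit of functions $\psi^+-\psi+\langle k,\alpha\rangle$, with $\psi$ a real trigonometric polynomial. Multiply $B$ on the right by the rotation by $2\pi(\psi(\theta)+\langle k,\theta\rangle)$, and then approximate the product by a smooth map. This shows that $A$ is a uniform limit of cocycles $B_0^+B_0^{-1}$ with $B_0\in C^\infty(\T^d,\SL(2,\R))$.

Being of this form is invariant under smooth conjugacy. By Theorem \ref{abd}(2), there is a smooth real $\widetilde V_0$, uniformly close to $V_0$, such that $A^{\widetilde V_0}(z_0,\cdot)$ has this form. Apply Proposition \ref{iter} to $\widetilde V_0$.\qed

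\section{Proof of Theorem \ref{rigid}}

In this section we regard $\alpha$ as a point of $\R^d$, and we fix $z_0$ with $|z_0|\le3$. The integers $m$ and $r$ will be chosen below, depending only on $d$ and $\tau$. Constants may depend on $d,\tau,r$, and we assume that $\|V\|_{C^r}\le1$.

\begin{definition}
A \emph{$(P,n)$-chart} consists of an open set $Z$ with $z_0\in Z\subset\{|z-z_0|<1\}$, and maps $M(z),B(z,\theta)\in\SL(2,\C)$ and $X(z,\theta)\in\mathrm{sl}(2,\C)$. They are continuous in $z\in\overline Z$ and holomorphic in $Z$. The map $B$ is smooth in $\theta\in\R^d$ and $\Z^d$-periodic up to sign, and $X$ is $\Z^d$-periodic. We require that:
\begin{enumerate}
\item $(B^+)^{-1}A^VB=Me^X$, with $\|M\|\le P$, $\|X\|_{C^0}\le P^{-m}$ and $\|B\|_{C^\nu}\le P^{\nu+1}$ for $0\le\nu\le r$;
\item the function $f=\tr M-\tr M(z_0)$ has at most $n$ zeros in $Z$, counted with multiplicity, and $|f|\ge P^{-1}$ on $\partial Z$.
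\end{enumerate}
\end{definition}

\begin{lemma}\label{real}
In a $(P,n)$-chart, if $z\in Z\cap\sigma(H_{V,\alpha,\theta})$, then
$$\operatorname{dist}(\tr M(z),[-2,2])\le4P^{2-m}.$$
\end{lemma}

\begin{proof}
Let $\varrho$ be this distance, and suppose that $\varrho>4P^{2-m}$. For $|\zeta|=1$ we have $|\det(\zeta-M)|=|\zeta+\zeta^{-1}-\tr M|\ge\varrho$. By the Fourier transform, the operator $w\mapsto w(\cdot+1)-Mw$ on $\ell^2(\Z,\C^2)$ has an inverse of norm at most $2P/\varrho$. Since $\|Me^X-M\|\le2P^{1-m}$, it remains invertible when $M$ is replaced by $Me^{X(\theta+p\alpha)}$ at each site $p$. Conjugating by $B$, we see that $w\mapsto w(\cdot+1)-A^V(\theta+\cdot\,\alpha)w$ is invertible. Taking right-hand sides with zero second component shows that $H_{V,\alpha,\theta}-z$ is invertible.
\end{proof}

\begin{lemma}\label{kam}
Let $K=300\tau$. There are $m\ge5$ and $r$ such that, for all large $P$ and all $n$, the existence of a $(P,n)$-chart implies the existence of a $(P^K,2n)$-chart.
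\end{lemma}

\begin{proof}
Put
$$Q=P^5,\qquad\delta=Q^{-6\tau},\qquad\Theta=Q^{30\tau},$$
so that $P^K=\Theta^2$. Define $m$ by $P^m=\Theta^9Q^{d+1}$. Write $\xi=\tr M$ and $\xi_0=\xi(z_0)$. We only consider $z\in Z$ with $|\xi(z)-\xi_0|\le\delta$.

Since $e^X=M^{-1}(B^+)^{-1}A^VB$, we have $\|e^X\|_{C^\nu}\le CP^{\nu+3}$. The chain rule gives $\|X\|_{C^r}\le CP^{4r}$. So the Fourier truncation $\widetilde X$ of $X$ at degree $Q$ satisfies
\begin{equation}\label{tail}
|\widetilde X|\le CQ^dP^{-m},\qquad\|X-\widetilde X\|_{C^0}\le CP^{4r}Q^{d-r}=CP^{5d-r}.
\end{equation}
For $M_1\in\SL(2,\C)$, consider the operator $Y\mapsto M_1^{-1}Y^+M_1-Y$. Its restriction to the $\mathrm{sl}(2,\C)$-valued Fourier mode $l$ has a determinant of modulus
\begin{equation}\label{divisor}
|e(\langle l,\alpha\rangle)-1|\cdot\big|(\tr M_1)^2-4\cos^2\pi\langle l,\alpha\rangle\big|.
\end{equation}
We distinguish two cases.

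\medskip\noindent\textbf{Case 1: $|\xi_0-2\cos\pi\beta|\ge2\delta$ for all $\beta\in\langle k,\alpha\rangle+\Z$ with $0<|k|\le Q^2$.}
Put $W=I$, $M_1=M$, $X_1=\widetilde X$, $Q_1=Q$ and $Q_2=Q^2$. For $0<|l|\le Q_2$, the quantity \eqref{divisor} is at least $Q^{-2\tau}\delta^2$.

\medskip\noindent\textbf{Case 2: $|\xi_0-2\cos\pi\beta|<2\delta$ for some such $\beta$ and $k$.}
Here $|\sin\pi\beta|\ge Q^{-2\tau}$ by \eqref{dc}. So on the disc $|\xi-\xi_0|\le\delta$ we can write $\xi=2\cos\pi(\beta+x)$, where $x$ is a univalent function of $\xi$ and $|x|\le CQ^{-4\tau}$. The spectral projections $\Pi_\pm$ of $M$ for the eigenvalues $e^{\pm i\pi(\beta+x)}$ are holomorphic in $z$, and their norms are at most $CPQ^{2\tau}$. Put
$$W(\theta)=e^{i\pi\langle k,\theta\rangle}\Pi_++e^{-i\pi\langle k,\theta\rangle}\Pi_-,\qquad X_1=W^{-1}\widetilde XW,$$
$$M_1=(W^+)^{-1}MW=\pm(e^{i\pi x}\Pi_++e^{-i\pi x}\Pi_-),$$
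and let $Q_1=2Q^2$ and $Q_2=Q^3$. Then $X_1$ is $\Z^d$-periodic, and $\tr M_1=\pm2\cos\pi x$. The second factor in \eqref{divisor} equals $4|\sin^2\pi\langle l,\alpha\rangle-\sin^2\pi x|$. So \eqref{divisor} is at least $Q^{-9\tau}$ for $0<|l|\le Q_2$.

\medskip
In both cases
$$(W^+)^{-1}Me^{\widetilde X}W=M_1e^{X_1},\qquad\deg X_1\le Q_1,\qquad Q_2/Q_1\ge Q/2.$$
The norms of $W$ and $M_1$ are at most $CQ^{2\tau+1}\le\Theta$. By Cramer's rule, the inverses of the above operator on the modes $0<|l|\le Q_2$ also have norm at most $\Theta$. With $\rho=1/Q_1$ and the norm $|\cdot|_\rho$ of Appendix \ref{app}, \eqref{tail} gives $|X_1|_\rho\le\Theta^{-7}$. Lemma \ref{elim} now provides $Y$ and $X_2$, holomorphic in $z$, with
$$e^{-Y^+}M_1e^{X_1}e^Y=M_1e^{X_2},\qquad|Y|_\rho\le1,\qquad|X_2|_\rho\le2\Theta^{-7},$$
and $\|X_2-\langle X_2\rangle\|_{C^0}\le e^{-Q/2}$.

Set $B'=BWe^Y$ and $M'=M_1e^{\langle X_2\rangle}$. Then $\|M'\|\le\Theta^2$, and
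$$\|B'\|_{C^\nu}\le CP\Theta Q^{2\nu}\le(\Theta^2)^{\nu+1}\qquad(0\le\nu\le r).$$
By \eqref{tail}, $((B')^+)^{-1}A^VB'=M'e^{X'}$, where
$$\|X'\|_{C^0}\le C\Theta^3\big(P^{1+5d-r}+e^{-Q/2}\big).$$
This is at most $P^{-Km}$ once $r$ is chosen large in terms of $d$ and $\tau$. So property (1) holds.

It remains to check property (2). Regard $F(\xi)=\tr M_1-\tr M_1(z_0)$ as a function of $\xi$ on the disc $|\xi-\xi_0|\le\delta$. We claim that $F$ has at most two zeros there, and that for some $\delta'\in\{\delta/2,\delta\}$
\begin{equation}\label{circle}
|F(\xi)|\ge C^{-1}\delta^2\qquad\text{when }|\xi-\xi_0|=\delta'.
\end{equation}
In Case 1, $F=\xi-\xi_0$. In Case 2, let $x_0=x(\xi_0)$ and $\xi_*=2\cos\pi(\beta-x_0)$. Then
$$F=\mp4\sin\tfrac\pi2(x+x_0)\sin\tfrac\pi2(x-x_0).$$
So $F$ has at most two zeros, and $|F|\ge C^{-1}|\xi-\xi_*|\,|\xi-\xi_0|$. One of the two circles is at distance at least $\delta/4$ from $\xi_*$, which proves the claim.

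Let $Z'=\{z\in Z:|f(z)|<\delta'\}$. Its closure lies in $Z$, and $|f|=\delta'$ on $\partial Z'$. By Rouch\'e's theorem, $f$ takes each value of modulus less than $P^{-1}$ at most $n$ times in $Z$. Hence $F(\xi(z))$ has at most $2n$ zeros in $Z'$. On $\overline{Z'}$ we have
$$\tr M'-\tr M'(z_0)=F(\xi(z))+O(\Theta^{-6}),$$
and $\Theta^{-6}\le\delta^3$. By \eqref{circle} and Rouch\'e's theorem, the left side has at most $2n$ zeros in $Z'$, and its modulus on $\partial Z'$ is at least $\Theta^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Fix $P_*$ so large that Lemma \ref{kam} applies for all $P\ge P_*$, and let $\epsilon_0=P_*^{-m}$. Suppose that $\|V\|_{C^r}\le\epsilon_0$ and that the spectrum contains a disc $D$ with centre $z_0$. Then $|z_0|\le3$. We have a $(P_*,1)$-chart given by
$$Z=\{|z-z_0|<1\},\qquad B=I,\qquad M=A^0,\qquad X=VE_{21}.$$
So for each $j$ there is a $(P,n)$-chart with $P=P_*^{K^j}$ and $n=2^j$. Let $Z$ and $f$ belong to this chart.

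By Lemma \ref{real}, $|\operatorname{Im}f|\le P^{-2}$ on $D\cap Z$. The harmonic function $u=\operatorname{Re}\cosh(P^2f)$ therefore satisfies
$$u\ge\tfrac12\cosh(P^2\operatorname{Re}f)\quad\text{on }D\cap Z,\qquad u(z_0)=1.$$
Since $|f|\ge P^{-1}$ on $\partial Z$, we have $u>3$ near $D\cap\partial Z$. So the function equal to $\min(u,3)$ on $D\cap Z$ and to $3$ on $D\setminus Z$ is positive and superharmonic on $D$. Its mean over $D$ is at most $1$. Hence $u\le2$ on a set $S\subset D\cap Z$ whose area is at least half that of $D$. On $S$ we have $|f|\le4P^{-2}$.

Let $p$ be the monic polynomial whose zeros are those of $f$ in $Z$. Then $1\le\deg p\le n$, and $|p|\le2^n$ on $\overline Z$. The minimum principle for $f/p$ gives $|f|\ge2^{-n}P^{-1}|p|$ on $Z$. Thus $|p|\le2^{n+2}/P<1$ on $S$, and $S$ is covered by $n$ discs of radius $(2^{n+2}/P)^{1/n}$. Therefore
$$\tfrac12\operatorname{area}(D)\le64\pi nP^{-2/n}=64\pi\,2^jP_*^{-2(K/2)^j}.$$
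The right side tends to zero as $j\to\infty$, a contradiction.
\end{proof}

\appendix
\section{Elimination of non-resonant modes}\label{app}

The following lemma is a version of one in \cite{HY,CCYZ}, and we include its short proof. For $\rho>0$ let $|X|_\rho=\sum_l\|\hat X(l)\|e^{\rho|l|}$. This norm is submultiplicative.

\begin{lemma}\label{elim}
There is an absolute constant $c_0>0$ with the following property. Let $M\in\SL(2,\C)$ and $\Theta\ge\|M\|$. Suppose that $\mathcal LY=M^{-1}Y^+M-Y$ has an inverse of norm at most $\Theta$ on each $\mathrm{sl}(2,\C)$-valued Fourier mode $0<|l|\le R$. If $X$ is $\mathrm{sl}(2,\C)$-valued and $|X|_\rho\le c_0\Theta^{-6}$, then there are $\mathrm{sl}(2,\C)$-valued $Y$ and $X'$ such that
$$e^{-Y^+}Me^Xe^Y=Me^{X'},\qquad|Y|_\rho\le2\Theta|X|_\rho,\qquad|X'|_\rho\le2|X|_\rho,$$
and $\widehat{X'}(l)=0$ for $0<|l|\le R$. If $M$ and $X$ depend continuously or holomorphically on a parameter, then so do $Y$ and $X'$.
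\end{lemma}

\begin{proof}
Write
$$\log\big(e^{-M^{-1}Y^+M}e^Xe^Y\big)=X-\mathcal LY+\mathcal N(Y).$$
Here $\mathcal N$ is a convergent series of terms of degree at least two in $X$, $Y$ and $M^{-1}Y^+M$. On the ball $|Y|_\rho\le2\Theta|X|_\rho$, all three have norm at most $2\Theta^3|X|_\rho$. So for small $c_0$ we have $|\mathcal N|_\rho\le C\Theta^6|X|_\rho^2\le|X|_\rho$, and the Lipschitz constant of $\mathcal N$ is at most $C\Theta^5|X|_\rho\le1/(2\Theta)$.

Let $\mathcal P$ be the projection onto the modes $0<|l|\le R$. The map $Y\mapsto\mathcal L^{-1}\mathcal P(X+\mathcal N(Y))$ is a contraction of this ball. Its fixed point $Y$, together with $X'=(1-\mathcal P)(X+\mathcal N(Y))$, has the stated properties. The iterates converge uniformly in any parameter, which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trans. Moscow Math. Soc.} 23 (1970), 1--35.

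\bibitem{ABD} A. Avila, J. Bochi and D. Damanik, Cantor spectrum for Schr\"odinger operators with potentials arising from generalized skew-shifts, \emph{Duke Math. J.} 146 (2009), 253--280; arXiv:0709.2667.

\bibitem{Boca} F. P. Boca, On the spectrum of certain discrete Schr\"odinger operators with quasiperiodic potential, \emph{Duke Math. J.} 101 (2000), 515--528.

\bibitem{BG} A. Bouland and T. Giurgica-Tiron, Efficient universal quantum compilation: an inverse-free Solovay--Kitaev algorithm, arXiv:2112.02040.

\bibitem{BO} A. Bouland and M. Ozols, Trading inverses for an irrep in the Solovay--Kitaev theorem, arXiv:1712.09798.

\bibitem{CCYZ} A. Cai, C. Chavaudret, J. You and Q. Zhou, Sharp H\"older continuity of the Lyapunov exponent of finitely differentiable quasi-periodic cocycles, \emph{Math. Z.} 291 (2019), 931--958.

\bibitem{CCL} S. N. Chandler-Wilde, R. Chonchaiya and M. Lindner, Eigenvalue problem meets Sierpinski triangle: computing the spectrum of a non-self-adjoint random operator, \emph{Oper. Matrices} 5 (2011), 633--648.

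\bibitem{CD} S. N. Chandler-Wilde and E. B. Davies, Spectrum of a Feinberg--Zee random hopping matrix, \emph{J. Spectr. Theory} 2 (2012), 147--179.

\bibitem{Eli} L. H. Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation, \emph{Comm. Math. Phys.} 146 (1992), 447--482.

\bibitem{HN} N. Hatano and D. R. Nelson, Localization transitions in non-Hermitian quantum mechanics, \emph{Phys. Rev. Lett.} 77 (1996), 570--573.

\bibitem{HY} X. Hou and J. You, Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems, \emph{Invent. Math.} 190 (2012), 209--260.

\bibitem{Johnson} R. A. Johnson, Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients, \emph{J. Differential Equations} 61 (1986), 54--78.

\bibitem{KLV} K. Khodjasteh, D. A. Lidar and L. Viola, Arbitrarily accurate dynamical control in open quantum systems, \emph{Phys. Rev. Lett.} 104 (2010), 090501.

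\bibitem{SCHL} I. S. B. Sardharwalla, T. S. Cubitt, A. W. Harrow and N. Linden, Universal refocusing of systematic quantum noise, arXiv:1602.07963.

\bibitem{Sarnak} P. Sarnak, Spectral behavior of quasi periodic potentials, \emph{Comm. Math. Phys.} 84 (1982), 377--401.

\bibitem{VK} L. Viola and E. Knill, Robust dynamical decoupling of quantum systems with bounded controls, \emph{Phys. Rev. Lett.} 90 (2003), 037901.

\bibitem{WWYZ} X. Wang, Z. Wang, J. You and Q. Zhou, Winding number, density of states and acceleration, arXiv:2304.02486.

\bibitem{XYZ} X. Wang, J. You and Q. Zhou, Isospectrum of non-self-adjoint almost-periodic Schr\"odinger operators, arXiv:2206.02400.

\bibitem{WYZ} Z. Wang, J. You and Q. Zhou, Non-self-adjoint quasi-periodic operators with complex spectrum, arXiv:2306.04457.

\end{thebibliography}

\end{document}
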